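\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definitn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{An Elementary Construction of the Perfect\\ Space Time Block Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oggier, Rekaya, Belfiore and Viterbo constructed perfect space-time block
codes (STBCs) for $2$, $3$, $4$ and $6$ antennas. We give a short proof of
their result, for the same codes, without central simple algebras, non-norm
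elements, ideal factorization or lattice reduction. Full diversity follows
by reducing the leading term of a codeword modulo a prime. A sine transform
and one algebraic integer $\mu$ give each unitary generator matrix in closed
form, and the norm of $\mu$ gives the minimum determinant. For six antennas,
where the original work has only bounds, we obtain the exact value
$1/(2^6 7^5)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{n} a coherent multiple antenna channel, the error
probability of a square STBC at high signal to noise ratio is governed by
the determinants of the differences of its codewords. One wants these to
stay away from zero as the constellation grows, without giving up rate or
spending extra energy. The {\em perfect codes} of Oggier, Rekaya, Belfiore
and Viterbo \cite{ORBV}, which extend the Golden code \cite{Golden}, meet
all these demands for $2$, $3$, $4$ and $6$ antennas.

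The proof in \cite{ORBV} follows the division algebra method of \cite{SRS}.
A structure theorem for cyclic algebras reduces full diversity to showing
that certain roots of unity are not norms, which is done case by case with
$p$-adic numbers and class field theory. The unitary matrices come from
factoring ideals and then classifying a lattice, computing a Gram matrix, or
running the LLL algorithm.

Later work has shortened the non-norm step. The Hasse invariants of the four
algebras are computed in \cite{HLRV}. The quickest argument known to us uses
a totally and tamely ramified prime, at which a unit of the base field can be
a norm only if its residue is an $n$th power; see \cite{LMM,BObook}, and
\cite{BKK} for a recent use. This argument still passes through the
structure theorem, and it leaves the lattices and their minimum determinants
to be treated separately. In \cite{ESK}, perfect codes are built for every
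number of antennas from a non-integral non-norm element. Those are different
codes, and the determinant bound loses a power of the denominator.

Our purpose is to prove the result of \cite{ORBV} directly on the matrices,
with the same three arguments in every dimension:
\begin{itemize}
\item A nonzero codeword is invertible because its leading term, modulo a
prime, is a nonzero element of a finite field.
\item An orthogonal basis comes from a sine transform and the pair
$\mu,|\mu|$, for one algebraic integer $\mu$.
\item Taking one factor out of each row shows that the norm of $\mu$ divides
every determinant.
\end{itemize}
The arithmetic hypothesis in the first argument is that of the tame
criterion above, and the use of leading terms is classical for valued
division algebras \cite{TW}. Applied to the codeword itself, it replaces
both the norm computation and the structure theorem. The sine transform is a
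form of the cyclotomic rotation of \cite{BOV}. Numbers of modulus one such
as $\mu/|\mu|$, with $\mu\in\ZZ[i]$, appear in other codes \cite{BR,BKK}. To
our knowledge, the common description of the four lattices by $\mu$ and the
explicit $6\times6$ codeword of least determinant are new.

Section \ref{sec:problem} states the theorem and Section \ref{sec:tool}
proves the three general facts. Sections \ref{sec:2}--\ref{sec:6} give $\mu$
and a codeword of least determinant for each code. Section \ref{sec:exist}
comments on other dimensions. The Appendix, on which the proof does not
depend, checks that the lattices are those of \cite{ORBV}.

\section{Problem statement}\label{sec:problem}

Let $j=e^{2\pi i/3}$. Information symbols lie in $\Oc_F=\ZZ[i]$ (QAM) or
$\Oc_F=\ZZ[j]$ (HEX), the ring of integers of $F=\QQ(i)$ or $F=\QQ(j)$. A
bar always denotes complex conjugation. For a linear code $\Cc$ with symbols
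ranging over all of $\Oc_F$, put
\[
\delta_{\min}(\Cc)=\inf_{\mathbf{0}\neq\Xm\in\Cc}|\det\Xm|^2 .
\]
This number bounds the minimum determinant from below for every finite
constellation in $\Oc_F$. As usual, average energies refer to independent
symbols with zero mean and a common energy. The {\em layers} of an
$n\times n$ matrix are its $n$ cyclic diagonals.

\begin{definitn}[\cite{ORBV}]\label{def:perfect}
A linear $n\times n$ STBC $\Cc$ is {\em perfect} when
\begin{itemize}
\item it carries $n^2$ QAM or HEX symbols (full rate);
\item $\delta_{\min}(\Cc)>0$ (full diversity and non-vanishing determinant);
\item each layer is a unitary transform of its own $n$ symbols (cubic
shaping);
\item all $n^2$ entries have the same average energy.
\end{itemize}
\end{definitn}

Let $K/F$ be a cyclic extension of degree $n$, let $\sigma$ be any generator
of its Galois group, and let $\gamma\in F$ be a root of unity. For
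$x_0,\ldots,x_{n-1}\in K$, consider
\begin{equation}\label{eq:X}
\Xm=\begin{pmatrix}
x_0&x_1&\cdots&x_{n-1}\\
\gamma\sigma(x_{n-1})&\sigma(x_0)&\cdots&\sigma(x_{n-2})\\
\vdots& &\ddots&\vdots\\
\gamma\sigma^{n-1}(x_1)&\gamma\sigma^{n-1}(x_2)&\cdots&\sigma^{n-1}(x_0)
\end{pmatrix}.
\end{equation}
Given $c>0$ and a lattice $L=\Oc_F\nu_1+\cdots+\Oc_F\nu_n\subset K$, the code
$\Cc$ consists of the matrices $\Xm/\sqrt c$ with all $x_l\in L$. The
symbols are the coordinates of the $x_l$ in the basis $\nu_1,\ldots,\nu_n$.

\begin{thm}\label{thm:main}
For each row of the following table, there are $c$ and $\nu_1,\ldots,\nu_n$
for which $\Cc$ is perfect and has the stated minimum determinant.
\[
\begin{array}{c|c|l|c|c}
n&\text{symbols}&K&\gamma&\delta_{\min}(\Cc)\\ \hline
2&\text{QAM}&\QQ(i,\sqrt p),\ \text{any prime } p\equiv5 \ (\mathrm{mod}\ 8)
 &i&1/p\\
3&\text{HEX}&\QQ(j,2\cos\frac{2\pi}{7})&j&1/49\\
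4&\text{QAM}&\QQ(i,2\cos\frac{2\pi}{15})&i&1/1125\\
6&\text{HEX}&\QQ(j,2\cos\frac{\pi}{14})&-j&1/(2^6 7^5)
\end{array}
\]
\end{thm}

This is the result of \cite{ORBV}, except that for $n=6$ only
$1/(2^67^5)\le\delta_{\min}\le1/(2^67^4)$ is proved there.

We use basic Galois theory, Eisenstein's criterion, the fact that algebraic
integers form a ring, and the fact that a valuation extends to any finite
extension of its field \cite[Ch.~II]{Neukirch}. Two classical facts on primes
$p\equiv1\pmod 4$ are recalled in Section \ref{sec:2}.

\section{Eisenstein polynomials: a tool for space-time coding}
\label{sec:tool}

Throughout this section, $p>3$ is a prime with $p=\varpi\bar\varpi$ in
$\Oc_F$, so that $\Oc_F/(\varpi)=\FF_p$. We make two assumptions.
\begin{itemize}
\item[(H1)] $K=F(\theta)$, where $\theta$ is a root of a monic
$f\in\ZZ[z]$ of degree $n$ which is Eisenstein at $p$ and has only real
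roots.
\item[(H2)] $n$ divides $p-1$, and $\gamma^{(p-1)/n}$ has order exactly $n$.
\end{itemize}
Since $\theta$ and $\sigma(\theta)$ are real, complex conjugation preserves
$K$ and commutes with $\sigma$.

\subsection{Full diversity}

Put $\Dm(x)=\mathrm{diag}(x,\sigma(x),\ldots,\sigma^{n-1}(x))$. Let $\Gamma$
have ones just above the diagonal, $\gamma$ in the lower left corner, and
zeros elsewhere. Then $\Gamma^n=\gamma\mathbf{I}$, and (\ref{eq:X}) reads
\begin{equation}\label{eq:layers}
\Xm=\sum_{l=0}^{n-1}\Dm(x_l)\,\Gamma^l .
\end{equation}

\begin{prop}\label{prop:rank}
If $x_0,\ldots,x_{n-1}\in K$ are not all zero, then $\det\Xm\neq0$.
\end{prop}
\begin{IEEEproof}
First, $z^n-\gamma$ is irreducible over $\FF_p$. Indeed, a root $\xi$
satisfies $\xi^p=\gamma^{(p-1)/n}\xi$. The roots of unity of $F$ remain
distinct modulo $\varpi$ because $p>3$, so by (H2) $\xi$ has $n$ distinct
conjugates.

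Extend the $\varpi$-adic valuation $v$ to $K$, with $v(F^*)=\ZZ$. Every root
$\theta'$ of $f$ has $v(\theta')=1/n$: the equation $f(\theta')=0$ gives
$v(\theta')>0$, so all its terms other than $\theta'^n$ and $f(0)$ have
valuation greater than $1=v(f(0))$.

Write $x_l=\sum_{k=0}^{n-1}y_{kl}\theta^k$ with $y_{kl}\in F$. Choose
$(\kappa,\lambda)$ to minimize $v(y_{kl})+k/n$, and put
\[
\Ym=y_{\kappa\lambda}^{-1}\,\Dm(\theta)^{-\kappa}\,\Xm
=\sum_{k,l}\frac{y_{kl}}{y_{\kappa\lambda}}\,
 \Dm(\theta)^{k-\kappa}\,\Gamma^l .
\]
The nonzero entries of the term $(k,l)$ have valuation
$v(y_{kl}/y_{\kappa\lambda})+(k-\kappa)/n\ge0$. If $k\neq\kappa$, this is not
an integer, so it is positive. Hence $\Ym$ reduces, in the residue field of
$v$, to $g(\Gamma)$, where $g\in\FF_p[z]$ has degree less than $n$ and has
coefficient $1$ at $z^\lambda$. Such a $g$ is invertible modulo the
irreducible polynomial $z^n-\gamma$. Since $\Gamma^n=\gamma\mathbf{I}$, the
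matrix $g(\Gamma)$ is invertible, and so $\det\Ym\neq0$.
\end{IEEEproof}

\subsection{The shaping constraint}

Let $\Rm=c^{-1/2}(\sigma^k(\nu_a))$, with rows $k=0,\ldots,n-1$ and columns
$a=1,\ldots,n$. If $\mathbf{u}_l$ is the symbol vector of $x_l$, the $l$th
layer of the codeword is $\Rm\mathbf{u}_l$, with some entries multiplied by
$\gamma$. The entries of $\Rm^H\Rm$ are $\Tr_{K/F}(\bar\nu_a\nu_b)/c$.

Let $m=n$ or $m=n/2$, and let $K_0$ be the fixed field of $\tau=\sigma^m$.
Take algebraic integers $\mu,e_1,\ldots,e_m\in K_0$, with the $e_a$ real, and
put $t=|\mu|$. Suppose that, for some $c_0>0$,
\begin{equation}\label{eq:orth}
\Tr_{K_0/F}(t^2e_ae_b)=c_0\,\delta_{ab},\qquad 1\le a,b\le m .
\end{equation}
We use three types of bases $\nu_1,\ldots,\nu_n$:
\[
\begin{array}{c|l|l|c}
\text{type}&\text{conditions}&\text{basis }(1\le a\le m)&c\\ \hline
\text{I}&m=n&\mu e_a&c_0\\
\text{II}&m=n/2,\ \theta=t&\mu e_a,\ te_a&2c_0\\
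\text{III}&m=n/2,\ \theta=t,\ (\mu-\bar\mu)/4\in\Oc_F&\nu_+e_a,\ \nu_-e_a&c_0
\end{array}
\]
Here $\nu_\pm=(\mu\pm t)/2$. In types II and III we have $\tau(t)=-t$, since
$t^2=\mu\bar\mu$ lies in $K_0$ and $t$ does not.

\begin{prop}\label{prop:unitary}
For each type, $\Rm$ is unitary.
\end{prop}
\begin{IEEEproof}
For type I this is (\ref{eq:orth}). Otherwise, consider the Hermitian form
$\Tr_{K/K_0}(\bar xy)$. As $\tau(t)=-t$, the elements $\mu$ and $t$ are
orthogonal, and both have squared length $2t^2$. Therefore $\nu_+$ and
$\nu_-$ are orthogonal, with squared length $t^2$. Multiply these relations
by $e_ae_b$, apply $\Tr_{K_0/F}$, and use (\ref{eq:orth}).
\end{IEEEproof}

For $n>2$, the fields and the $e_a$ come from the following lemma.

\begin{lemma}\label{lem:sine}
Let $(F,q,r,\psi)$ be $(\QQ(i),5,3,2\pi/5)$ or $(\QQ(j),7,1,4\pi/7)$. Put
\[
m=\frac{q-1}{2},\quad \eta=2\cos\frac{2\pi}{q},\quad
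s_k=2\sqrt r\,\sin k\psi,\quad e_a=\frac{s_a}{s_1}\quad(1\le a\le m).
\]
\begin{enumerate}
\item The numbers $s_1,\ldots,s_{q-1}$ are the roots of $z^4-15z^2+45$,
resp.\ $z^6-7z^4+14z^2-7$.
\item $F(s_1)/F$ is cyclic of degree $2m$, and its subfield of degree $m$ is
$K_0=F(s_1^2)=F(\eta)$.
\item $e_a\in\ZZ[\eta]$ and $\Tr_{K_0/F}(s_1^2e_ae_b)=rq\,\delta_{ab}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) With $y=4\sin^2x$, we have $\sin5x=(y^2-5y+5)\sin x$ and
$\sin7x=-(y^3-7y^2+14y-7)\sin x$.

2) The polynomial is Eisenstein at a prime of $\Oc_F$ dividing $q$, hence
irreducible over $F$. Write $s_k=-i\sqrt r(\zeta^k-\zeta^{-k})$ with
$\zeta=e^{i\psi}$. Thus $F(s_1)$ lies in the $12q$th cyclotomic field and is
Galois over $F$. Let $h$ be a primitive root modulo $q$. The automorphism
that fixes the $12$th roots of unity and sends $\zeta$ to $\zeta^h$ fixes
$i$, $j$ and $\sqrt3$. It maps $s_k$ to $s_{hk}$, so it permutes the $2m$
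roots in a single cycle. Finally, $s_1^2=r(2-2\cos2\psi)$ has degree $m$, and
each of $2\cos2\psi$ and $\eta$ is a polynomial in the other.

3) The $e_a$ are the first $m$ of the numbers $1$, $2\cos\psi$,
$4\cos^2\psi-1$. The trace of $2\cos k\psi$ is $\sum_{u=1}^{q-1}\zeta^{ku}$,
which is $q-1$ if $q\mid k$ and $-1$ otherwise. Apply this to
$s_as_b=r\,(2\cos(a-b)\psi-2\cos(a+b)\psi)$, noting that $0<a+b<q$.
\end{IEEEproof}

\subsection{The minimum determinant}

Put $\Delta=N_{K_0/F}(\mu)$, so that $|\Delta|^2=N_{K_0/F}(t^2)$.

\begin{prop}\label{prop:div}
For each type, if all $x_l\in L$, then $\det\Xm\in\Delta\Oc_F$.
\end{prop}
\begin{IEEEproof}
Applying $\sigma$ to the entries of $\Dm(x)$ gives $\Gamma\Dm(x)\Gamma^{-1}$.
By (\ref{eq:layers}), $\sigma(\Xm)=\Gamma\Xm\Gamma^{-1}$, and hence
$\det\Xm\in F$. It remains to show that $\det\Xm/\Delta$ is an algebraic
integer. For type I, divide row $k$ by $\sigma^k(\mu)$.

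For types II and III, let $\beta_k$ be a square root of $\sigma^k(\mu)$, so
that $\beta_0\cdots\beta_{n-1}=\pm\Delta$. The numbers $\mu/\beta_0$ and
$t/\beta_0$ have squares $\mu$ and $\bar\mu$, and the numbers
$\nu_\pm/\beta_0$ are the roots of
\[
z^2-\beta_0z+\frac{\mu-\bar\mu}{4}.
\]
Thus $x/\beta_0$ is an algebraic integer for every $x\in L$. So are its square
$x^2/\mu$ and the conjugate $\sigma^k(x^2/\mu)=(\sigma^k(x)/\beta_k)^2$.
Dividing row $k$ by $\beta_k$, for each $k$, therefore leaves a matrix of
algebraic integers.
\end{IEEEproof}

\begin{cor}\label{cor:perfect}
Under (H1), (H2) and (\ref{eq:orth}), the code $\Cc$ of any of the three
types is perfect, and
\[
\delta_{\min}(\Cc)\ge\frac{N_{K_0/F}(t^2)}{c^n}.
\]
Equality holds if $\det\Xm$ is a unit times $\Delta$ for some choice of
$x_l\in L$.
\end{cor}
\begin{IEEEproof}
As $\Rm$ is unitary and $|\gamma|=1$, the code has full rate and cubic
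shaping. Each row of $\Rm$ has length one, so each entry of a codeword has
the average energy of one symbol. For a nonzero codeword, Propositions
\ref{prop:rank} and \ref{prop:div} show that $\det\Xm/\Delta$ is a nonzero
element of $\Oc_F$, which has modulus at least $1$.
\end{IEEEproof}

\subsection{Summary of the construction}

We will apply Corollary \ref{cor:perfect} to the following data.
\[
\begin{array}{c|c|c|l|c|c|c|c}
n&p&\mu&f&\gamma^{(p-1)/n}&\text{type}&c&N_{K_0/F}(t^2)\\ \hline
2&p&\mu_1+i\mu_2&z^2-p&-1&\text{III}&p&p\\
4&5&2\cos\frac{2\pi}{5}+2+2i&z^4-15z^2+45&i&\text{III}&15&45\\
3&7&2\cos\frac{2\pi}{7}-j^2&z^3-7z^2+14z-7&j^2&\text{I}&7&7\\
6&7&2\cos\frac{2\pi}{7}-j^2&z^6-7z^4+14z^2-7&-j&\text{II}&14&7
\end{array}
\]
In each row, $f$ is Eisenstein at $p$ and (H2) holds; for $n=2$ this is
because $i^{(p-1)/2}=(-1)^{(p-1)/4}=-1$. It remains to compute $|\mu|$ and to
exhibit a codeword that attains the bound. When $x_0$ is the only nonzero
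coefficient, $\det\Xm=N_{K/F}(x_0)$.

\section{The family of $2\times2$ codes}\label{sec:2}

\subsection{The lattice}

Let $p\equiv5\pmod8$. By Fermat's two squares theorem, $p=\mu_1^2+\mu_2^2$
with $\mu_1$ odd and $\mu_2$ even. Take $K_0=F=\QQ(i)$, $\mu=\mu_1+i\mu_2$
and $e_1=1$. Then $t=\sqrt p$, equation (\ref{eq:orth}) holds with $c_0=p$,
and $(\mu-\bar\mu)/4=i\mu_2/2\in\ZZ[i]$. The type III basis
\[
\nu_\pm=\frac{\mu\pm\sqrt p}{2}
\]
gives a perfect code with $\delta_{\min}\ge p/p^2=1/p$.

\subsection{The minimum determinant}

By Legendre's theorem, $x^2-py^2=-1$ has a solution in integers for every
prime $p\equiv1\pmod4$ \cite[Ch.~8]{Mordell}. Reduction modulo $4$ shows that
$x$ is even. The two factors on the left of $(1+ix)(1-ix)=\mu\bar\mu y^2$ are
coprime in $\ZZ[i]$, since a common divisor divides both $2$ and $1+x^2$.
After changing the sign of $x$ if necessary, unique factorization gives
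\[
1+ix=\varepsilon\mu\rho^2,\qquad \rho\in\ZZ[i],\quad
\varepsilon\in\{\pm1,\pm i\}.
\]
Put $A=(1+i)\rho$ and $B=\bar\varepsilon\bar A$. We have
$\rho\equiv-i\bar\varepsilon\bar\rho\pmod{1+i}$, hence $A\equiv B\pmod2$.
Therefore
\[
x_0=\frac{A\mu+B\sqrt p}{2}=\frac{A+B}{2}\,\nu_++\frac{A-B}{2}\,\nu_-
\]
lies in $L$, and
\[
N_{K/F}(x_0)=\frac{A^2\mu^2-B^2p}{4}
=\frac{i\bar\varepsilon\mu}{2}
 \left(\varepsilon\mu\rho^2+\overline{\varepsilon\mu\rho^2}\right)
=i\bar\varepsilon\mu .
\]
Since $\Delta=\mu$, we get $\delta_{\min}=1/p$.

\section{The $4\times4$ code}\label{sec:4}

\subsection{The lattice}

Use Lemma \ref{lem:sine} with $q=5$, so that $\eta^2=1-\eta$. For
$\mu=\eta+2+2i$,
\[
|\mu|^2=\eta^2+4\eta+8=3(3+\eta)=3(4-\eta^2)=s_1^2 .
\]
Thus $t=s_1$, and (\ref{eq:orth}) holds with $c_0=15$. Expanding
$\cos(\frac{2\pi}{3}-\frac{2\pi}{5})$ gives $t=\eta+4\cos\frac{4\pi}{15}$,
so $K=F(t)$ equals $\QQ(i,2\cos\frac{2\pi}{15})$ by comparison of degrees.
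As $(\mu-\bar\mu)/4=i$, the type III basis
$\nu_+,\ \eta\nu_+,\ \nu_-,\ \eta\nu_-$ gives a perfect code.

\subsection{The minimum determinant}

Take $x_0=\nu_+$. Then $x_0\tau(x_0)=(\mu^2-t^2)/4=i\mu$, so
$N_{K/F}(x_0)=-\Delta$. Hence $\delta_{\min}=45/15^4=1/1125$.

\section{The $3\times3$ code}\label{sec:3}

\subsection{The lattice}

Use Lemma \ref{lem:sine} with $q=7$. For $\mu=\eta-j^2$,
\begin{equation}\label{eq:mu7}
|\mu|^2=\eta^2+\eta+1=3+2\cos\tfrac{2\pi}{7}+2\cos\tfrac{4\pi}{7}
=2-2\cos\tfrac{8\pi}{7}=s_1^2 .
\end{equation}
Thus $t=s_1$, and (\ref{eq:orth}) holds with $c_0=7$. Take $K=K_0=F(\eta)$
and $\theta=t^2$. The type I basis $\mu e_1,\mu e_2,\mu e_3$ gives a perfect
code.

\subsection{The minimum determinant}

For $x_0=\mu$ the determinant is $\Delta$. Hence $\delta_{\min}=7/7^3=1/49$.

\section{The $6\times6$ code}\label{sec:6}

\subsection{The lattice}

Keep $\mu$ and the $e_a$ of Section \ref{sec:3}. By (\ref{eq:mu7}),
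$t=2\sin\frac{4\pi}{7}=2\cos\frac{\pi}{14}$. Take $\theta=t$ and $K=F(t)$.
The type II basis $\mu e_1,\mu e_2,\mu e_3,te_1,te_2,te_3$, with $c=14$,
gives a perfect code.

\subsection{The minimum determinant}

Take $x_0=\mu+jt$, $x_3=t$, and the other $x_l$ equal to zero. The rows and
columns of $\Xm$ split into the three blocks $\{k,k+3\}$, $k=0,1,2$. The
determinant of block $k$ is the image under $\sigma^k$ of
\[
x_0\tau(x_0)-\gamma\,x_3\tau(x_3)=\mu^2-j^2t^2-jt^2=\mu^2+\mu\bar\mu
=\mu\,(2\eta+1).
\]
The minimal polynomial of $\eta$ is $P(z)=z^3+z^2-2z-1$, so
$N_{K_0/F}(2\eta+1)=-8P(-1/2)=-1$. Hence $\det\Xm=-\Delta$ and
\[
\delta_{\min}=\frac{7}{14^6}=\frac{1}{2^6\,7^5}.
\]
This completes the proof of Theorem \ref{thm:main}.

\section{Other dimensions}\label{sec:exist}

Condition (H2) forces $n$ to divide the number $w\in\{4,6\}$ of roots of
unity in $F$. The method thus applies to $n=2,3,4,6$ and to no other $n>1$.
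The criterion used in \cite{ORBV}, that none of $\gamma,\ldots,\gamma^{n-1}$
be a norm from $K$, has the same limit. Indeed, $\gamma^n=N_{K/F}(\gamma)$
and $\gamma^w=1$ are norms, hence so is $\gamma^{\gcd(n,w)}$, and $n$ must
divide $w$. For the general existence question we refer to \cite{BO}, and
for codes with $\gamma\notin\Oc_F$ to \cite{ESK}.

\section{Conclusion}

Each of the perfect codes for $2$, $3$, $4$ and $6$ antennas is described by
a root of unity $\gamma$ and an algebraic integer $\mu$. The Eisenstein
equation of $|\mu|$ or $|\mu|^2$ gives full diversity, the pair $\mu,|\mu|$
gives the shaping, and the norm of $\mu$ gives the exact minimum
determinant. All the verifications can be done by hand.

\appendices

\section{Comparison with the original lattices}

The codes of \cite{ORBV} have the form (\ref{eq:X}), with the same $K$,
$\gamma$ and $c$ as above, and with the $x_l$ in an ideal of the ring of
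integers $\Oc_K$. We check that this ideal is $L$. The two encoders then
differ only by the choice of an orthonormal basis of the same lattice.

{\bf Two antennas.} The ideal in \cite{ORBV} is a prime of $K$ above $p$. The
ring $\Oc_K=\ZZ[i][\frac{1+\sqrt p}{2}]$ has the $\ZZ[i]$-basis $1,\nu_+$,
while $L$ has the basis $\mu,\nu_+$. Since $\nu_+^2=\mu\nu_+-i\mu\mu_2/2$,
the lattice $L$ is an ideal of index $p$. The choices $\mu$ and $\bar\mu$
give the two primes above $p$. For $\mu=1-2i$, the element $i\nu_-$ is the
generator $1+i-i\frac{1+\sqrt5}{2}$ used in the Golden code.

{\bf Three antennas.} Here $\mu=1+j+\eta$ is the generator chosen in
\cite{ORBV}, and $e_1,e_2,e_3$ is a basis of $\ZZ[\eta]$.

{\bf Four antennas.} The ideal in \cite{ORBV} is $\alpha\ZZ[i][\vartheta]$,
where $\vartheta=2\cos\frac{2\pi}{15}$ and $\alpha=1-3i+i\vartheta^2$. From
$\vartheta^2=2+(t-\eta)/2$ we get
\[
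\nu_-=i\alpha,\qquad
\frac{\nu_+}{\nu_-}=\frac{\mu+\bar\mu+2t}{\mu-\bar\mu}
=-i(\vartheta^2+\eta-1).
\]
Moreover, $\eta=\vartheta^3-3\vartheta$ and
$\vartheta^2=(\eta+1)\vartheta+1-\eta$, where $\eta+1$ is a unit. Hence
$L=\alpha(\ZZ[i][\eta]+\ZZ[i][\eta]\vartheta)=\alpha\ZZ[i][\vartheta]$.

{\bf Six antennas.} The ideal in \cite{ORBV} is a prime of norm $7$. With
$S=\ZZ[j][\eta]$, we have $\Oc_K=S\oplus St$ and $L=S\mu\oplus St$. As
$t^2=\mu\bar\mu$, the lattice $L$ is the ideal $(\mu,t)$, and its index is
$|\Delta|^2=7$. It is the prime chosen in \cite{ORBV}: the entries $1.9498$
and $-1.7469-0.8660i$ in the first row of the generator matrix printed there
are $t$ and $-\mu$.

\end{document}
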